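# Universal classes and sustained oscillations in generalized contagion with recovery and immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** When recovery and loss of immunity are instantaneous, the contagion model of Dodds and Watts falls into three classes, fixed by the probabilities $P_1$ and $P_2$ of infection by one and two doses. With immunity, the model has so far been studied by simulation. We obtain the class boundaries in closed form for all positive probabilities of recovery and immunity loss, all memory lengths, and all dose and threshold distributions. Exactly one further parameter is needed: the probability that two doses would each infect the same person. Populations with identical dose-response curves can therefore belong to different classes. For long-lasting immunity, we show that the endemic state is unique and find an explicit criterion for its stability. When it is unstable and thresholds are uniform, we prove that contagion seeded in a population without immunity oscillates forever, a behavior outside the original classification.

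---

Whether a disease or an idea spreads can depend on how successive exposures combine. Classical epidemic models treat them as independent [1], while threshold models make their effect strongly cooperative [2]. Dodds and Watts [3] joined these cases by giving individuals a memory of past doses. For instantaneous recovery and no immunity, they found three classes of collective behavior, with a discontinuous onset when $P_2>2P_1$.

Later work has gone in two directions. The first stays close to this criterion. Dodds and Watts [4] extended parts of their analysis to delayed recovery and explored immunity numerically. Dodds [5] allowed memory lengths to vary, and noted that the model with immunity had resisted exact treatment. Related tricritical points occur in single-outbreak processes [6,7]. The second direction concerns oscillations in other models, caused by delayed loss of immunity [8], nonlinear incidence [9], or two-stage adoption [10–12].

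Neither direction determines the class of a dose-memory model with immunity, or whether its fixed points describe its long-term behavior. In this Letter we answer the first question for all parameter values, and the second when immunity is long-lasting. Proofs are in the Appendices.

We use the model of Refs. [4,5] in the limit of an infinite population. Individuals are susceptible ($S$), infected ($I$), or removed ($R$), and $\phi_t$ is the infected fraction. At step $t+1$ every individual, whatever its state, is exposed with probability $x=p\phi_t$. An exposure delivers a positive dose drawn from $f$. The sum $D$ of the doses received in the last $T$ steps is then compared with a fixed personal threshold $d^*>0$ drawn from $g$, and one of the following updates is made:

- A susceptible individual becomes infected if $D\ge d^*$.
- An infected individual with $D<d^*$ recovers with probability $r$. It then enters $S$ with probability $\rho$, and $R$ otherwise.
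- A removed individual enters $S$ with probability $\rho$, and can be infected from the next step on.

We take $0<r,\rho\le1$ and $0<p<1$. The case solved in Ref. [3] is $r=\rho=1$.

Call a dose *strong* for an individual if it is at least $d^*$, and *weak* otherwise. Let $q(d^*)$ be the probability of a strong dose. Let $c(d^*)$ be the probability that two doses are both weak but sum to at least $d^*$. Write $P_k$ for the probability that $k$ doses together reach a random threshold, and $\langle\cdot\rangle$ for averages over $g$. Then

$$P_1=\langle q\rangle,\qquad P_2=2P_1-Q+\langle c\rangle,\qquad\text{where } Q=\langle q^2\rangle. \tag{1}$$

The new parameter $Q$ lies between $P_1^2$, its value for uniform thresholds, and $P_1$, its value for uniform doses.

Put $\tau=(1-r)/r$, $M=T+\tau$ and $u=1-\rho$, and define

$$A=\frac{(T-1)(T+2\tau)}2,\qquad B=\tau(1+\tau)+\frac{u(1-u^T)}{\rho^2}+\frac{\tau u^T}{\rho}. \tag{2}$$

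If $F(x)$ is the stationary infected fraction under constant exposure probability $x$, fixed points satisfy $\phi^*=F(p\phi^*)$. Stability always refers to the full dynamics, including memory.

**Theorem 1.** *For all $T,r,\rho,f,g$, we have $F(x)=a_1x+a_2x^2+O(x^3)$, where*

$$a_1=MP_1,\qquad a_2=A(P_2-2P_1)-BQ. \tag{3}$$

*The state $\phi^*=0$ is stable for $p<p_c=1/(MP_1)$ and unstable for $p>p_c$. If $p_c<1$ and $a_2\ne0$, the small positive fixed points form a single branch,*

$$\phi^*=\frac{a_1^3}{a_2}(p_c-p)+O\big((p-p_c)^2\big), \tag{4}$$

*which is stable if $a_2<0$ and unstable if $a_2>0$.*

The value of $p_c$ is the one known for $\rho=1$ [4]. The coefficient $a_2$ completes the classification.

*Class I: epidemic threshold models.* Here $MP_1>1$ and $A(P_2-2P_1)<BQ$. A stable endemic state grows continuously from zero above $p_c$.

*Class II: vanishing critical mass models.* Here $MP_1>1$ and $A(P_2-2P_1)>BQ$. An unstable branch leaves $(p_c,0)$ toward smaller $p$ and folds back at some $p_b<p_c$.

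*Class III: pure critical mass models.* Here $MP_1<1$, and sufficiently small seeds die out for every $p$.

Since $B=0$ exactly when $r=\rho=1$, the boundary $P_2=2P_1$ is special to that case. If memory lengths vary over a bounded range, independently of thresholds as in Ref. [5], the same proof applies with $a_1$ and $a_2$ averaged over $T$.

**Corollary.** *Given $T,r,\rho$, some pair $f,g$ is in class II if and only if*

$$B<AM(M-2). \tag{5}$$

*Whenever (5) holds and $(r,\rho)\ne(1,1)$, there are two populations with the same $P_k$ for every $k$, one in class I and the other in class II.*

For example, take $T=10$, $r=1$, $\rho=1/4$, $P_1=0.2$ and $P_2=0.43$. Then $A(P_2-2P_1)=1.35$ and $11<B<12$. Uniform thresholds give $Q=0.04$ and class II, while uniform doses give $Q=0.2$ and class I.

As $\rho\to0$, $B$ diverges, so every model with $p_c<1$ enters class I. Its dynamics away from onset, however, need not resemble a simple epidemic.

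Fix $p_c<p<1$ and put $\alpha=p/p_c$. Define $z>0$, $\sigma(d^*)$ and $W$ by

$$\sigma=\frac1{1+qz},\qquad pM\langle\sigma q\rangle=1,\qquad W=\langle\sigma q^2\rangle. \tag{6}$$

The middle equation has exactly one solution, because its left side decreases from $\alpha$ to $0$ as $z$ grows. We also need the distribution of generation times,

$$k_n=\begin{cases}1/M,&1\le n\le T,\\ (1-r)^{n-T}/M,&n>T,\end{cases}$$

and its moments $m_1=\sum_n nk_n$ and $m_2=\sum_n\binom{n+1}2k_n$. Set

$$\Gamma=(\alpha-1)\left[2+m_1-\frac{m_2}{m_1}+\frac{A\langle\sigma(c+q^2)\rangle}{MW}\right]-\frac{m_1Q}{W}. \tag{7}$$

**Theorem 2.** *Fix $T,r,f,g$ and $p_c<p<1$. For all sufficiently small $\rho>0$:*

*(a) There is exactly one positive fixed point, $\phi^*=\rho z/p+O(\rho^2)$.*

*(b) It is stable if $\Gamma<0$ and unstable if $\Gamma>0$. The deciding eigenvalues satisfy*

$$\lambda_\pm=1\pm i\sqrt{\frac{\rho(\alpha-1)}{m_1}}+O(\rho),\qquad|\lambda_\pm|^2=1+\frac{\rho\Gamma}{m_1}+O(\rho^{3/2}). \tag{8}$$

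*(c) If $\Gamma>0$ and all thresholds are equal, every trajectory with $\phi_0>0$ and no initially removed individuals satisfies $\liminf\phi_t<\limsup\phi_t$.*

The frequency in (8) has the classical form for damped epidemic cycles [13]. The sign of $\Gamma$ decides whether the cycles decay or grow.

*Oscillatory models.* With uniform thresholds, $\sigma=1/\alpha$, and $\Gamma>0$ becomes

$$(pMP_1-1)\left[2-\frac{m_2}{m_1}+\frac AM\left(2+\frac{P_2-2P_1}{P_1^2}\right)\right]>m_1. \tag{9}$$

Cooperation between doses favors oscillation but is not required. Suppose every dose is strong and $r=1$. Then $m_1=(T+1)/2$ and $m_2/m_1=(T+2)/3$, so (9) reads

$$p>\frac{4(T+2)}{T(T+5)}. \tag{10}$$

This can be met for every $T\ge3$, and for $T=10$ it is $p>0.32$. The positive feedback comes from re-exposure, which prolongs infections when prevalence is high.

For $r=\rho=1$, Ref. [3] states without proof that periodic and chaotic solutions are absent. Theorem 2(c) shows that convergence can fail once immunity is present. The original statement is nevertheless correct.

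**Proposition.** *If $r=\rho=1$, every trajectory converges to a fixed point.*

These results change what an experiment must measure. A dose-response curve does not distinguish variation between people from variation between doses, but the collective dynamics does. To measure $Q$, one can expose each subject twice, far enough apart for memory and immunity to lapse, and count those infected both times. Since $Q-P_1^2$ is the variance of $q$, concentrating susceptibility in a few people favors a continuous onset.

The results also bear on intervention. Prolonging immunity leaves $p_c$ unchanged and eventually removes a discontinuous onset, but it can replace steady prevalence with persistent waves.

Some questions remain. As in Ref. [3], the three classes describe the neighborhood of onset and do not exclude further folds. We give no explicit bound on how small $\rho$ must be in Theorem 2, and we do not determine whether the oscillations are periodic, quasiperiodic, or chaotic.

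## Appendix A: The individual as a Markov chain

A configuration consists of a threshold, a state, and the doses of the last $T$ steps. For a given threshold, let $\mathsf s$ and $\mathsf o$ be the susceptible and removed configurations with empty memory. All other configurations are *active*. We write $\mu\psi$ for the integral of a function $\psi$ against a measure $\mu$, and use the total variation and supremum norms.

The transition kernel is affine in the exposure probability, $K_x=K_0+xJ$. The population evolves by

$$\mu_{t+1}=\mu_tK_{p\phi_t},\qquad\phi_t=\mu_t1_I.$$

Perturbations belong to the space $X$ of signed measures with zero threshold marginal.

Any configuration reaches $\mathsf s$ in $T$ steps with probability at least $(1-x)^Tr\rho$. For $x<1$, the kernel $K_x^T$ therefore contracts $X$. Hence there is a unique stationary law $\mu_x$, analytic in $x$, and $F(x)=\mu_x1_I$. The contraction also shows that $p\phi_t\to x$ implies $\mu_t\to\mu_x$.

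Without exposures, memory is empty after $T$ steps. From any start, and for any $\rho\ge0$,

$$\Pr(\text{active at time }n)\le(1-r)^{n-T+1}\qquad(n\ge T). \tag{11}$$

Define

$$\psi_\lambda=\sum_{n\ge0}\lambda^{-n-1}K_0^n1_I,\qquad w_\lambda=J\psi_\lambda,\qquad\hat k(\lambda)=\sum_{n\ge1}k_n\lambda^{-n}.$$

For $n\ge T$ we have $K_0^n1_I=(1-r)^{n-T+1}K_0^{T-1}1_I$. Thus, on $|\lambda|\ge1-r/2$, these functions are bounded and smooth in $\lambda$ and $\rho$, uniformly in $d^*$. They satisfy

$$(\lambda-K_0)\psi_\lambda=1_I,\qquad w_\lambda(\mathsf s)=qM\hat k(\lambda),\qquad w_\lambda(\mathsf o)=O(\rho).$$

The function $w_1$ is the *gain*: the expected extra time spent infected because of one exposure at the next step, when no others follow. Stationarity gives the exact identity

$$F(x)=\mu_x(1-K_0)\psi_1=x\,\mu_xw_1. \tag{12}$$

The linearization at a fixed point is $\nu\mapsto\nu K_x+p(\nu1_I)\mu_xJ$, a rank-one perturbation of $K_x$. Wherever $\lambda-K_x$ is invertible on $X$, which includes $|\lambda|\ge1$, its spectrum consists of the roots of $pG_x(\lambda)=1$. Here

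$$\nu=\mu_xJ(\lambda-K_x)^{-1},\qquad G_x(\lambda)=\nu1_I=(\mu_x+x\nu)w_\lambda. \tag{13}$$

The last equality follows by writing $1_I=(\lambda-K_0)\psi_\lambda$. Differentiating $\mu_xK_x=\mu_x$ gives $G_x(1)=F'(x)$.

Finally, $k_n$ is a probability distribution with $k_1>0$. The only root of $\hat k=1$ in $|\lambda|\ge1$ is therefore $\lambda=1$, and it is simple.

## Appendix B: Proof of Theorem 1 and the Corollary

We expand in the number of exposures, as in light-traffic queueing theory [14]. Let $\xi_n$ be the configuration at time $n$ of an individual that starts in $\mathsf s$ and is exposed only at time $0$. For each threshold,

$$\mu_x=\delta_{\mathsf s}+x\sum_{n\ge0}\delta_{\mathsf s}JK_0^n+O(x^2).$$

Equation (12) then gives $a_1=MP_1$ and

$$a_2=\Big\langle\sum_{j\ge1}\big[\mathbb E\,w_1(\xi_{j-1})-qM\big]\Big\rangle, \tag{14}$$

where $j$ is the time of a second exposure.

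*First dose weak.* A strong second dose gains $M$, which cancels the subtracted term. A weak second dose matters only if $j<T$ and the two doses together reach the threshold. It then gains $T-j+\tau$. The contribution to (14) is

$$c\sum_{j=1}^{T-1}(T-j+\tau)=cA.$$

*First dose strong.* A weak second dose does not change the times at which $D\ge d^*$, so it gains nothing. A strong second dose has the following gains.

| State at time $j-1$ | Expected number of such $j$ | Gain |
|---|---|---|
| $I$, with $j\le T$ | one for each $j$ | $j$ |
| $I$, with $j>T$ | $\tau$ | $T$ |
| $R$ | $u/\rho$ | $M-(1-u^T)/\rho-\tau u^{T-1}$ |
| $S$ | all remaining $j$ | $M$ |

In the third row, the individual enters $S$ at time $j-1+n$ with probability $\rho u^{n-1}$, for $n\ge1$. It gains $T-n+\tau$ if $n<T$, and nothing otherwise. Its shortfall from $M$ is $\min(n,T)+\tau1_{n\ge T}$, whose mean is the amount subtracted in the table.

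The total shortfall is

$$\sum_{j=1}^T(M-j)+\tau^2+\frac u\rho\left[\frac{1-u^T}\rho+\tau u^{T-1}\right]=A+B.$$

Thus $a_2=A\langle c\rangle-(A+B)Q$, which is (3) by (1).

*Fixed points.* Positive fixed points are parametrized by $\phi^*=F(x)$ and $p=x/F(x)$. Expanding in $x$ gives (4). In class II, $p(x)$ initially decreases from $p_c<1$, while $p(x)\ge x$. It therefore has an interior minimum, which is the fold.

*Stability.* At $x=0$ the characteristic equation is $pa_1\hat k(\lambda)=1$. It has no root in $|\lambda|\ge1$ if $pa_1<1$, and a real root above $1$ if $pa_1>1$.

For $(p,x)$ near $(p_c,0)$, Rouché's theorem gives one root near $1$, necessarily real, and no other in $|\lambda|\ge1$. Since $G_x$ decreases along the real axis near $1$, the sign of $\lambda-1$ is that of $pF'(x)-1$. On the positive branch,

$$pF'(x)-1=\frac{a_2}{a_1}x+O(x^2).$$

This proves Theorem 1.

*The Corollary.* Always $a_2\le A(1-2P_1)-BP_1^2$. Take a uniform threshold $1$, and doses equal to $1$ with probability $P_1$ and to $1/2$ or $1/3$ otherwise. Then $Q=P_1^2$, and varying the mixture gives every $P_2\in[2P_1-P_1^2,1]$. The bound is therefore attained. It is positive for some $P_1>1/M$ exactly when it is positive at $P_1=1/M$, which is (5).

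If also $B>0$, choose such a $P_1$, and then choose $P_2\le1$ with

$$BP_1^2<A(P_2-2P_1)<BP_1.$$

This population is in class II. As noted in Ref. [4], the same $P_k$ arise from unit doses and integer thresholds with $\Pr(d^*\le k)=P_k$. That population has $Q=P_1$ and is in class I. ∎

## Appendix C: Proof of Theorem 2(a,b)

Let $K^\circ$ and $J^\circ$ denote $K_0$ and $J$ at $\rho=0$. A superscript $a$ denotes restriction to active configurations. Let $\chi(\xi)$ be the probability that the chain $K^\circ$, started at $\xi$, ends in $\mathsf s$. Then $K^\circ\chi=\chi$, $\chi(\mathsf s)=1$ and $\chi(\mathsf o)=0$. We make estimates for each threshold, uniformly in $d^*$, and then average.

*Step 1: location of fixed points.* Let $\Phi$ be the fraction recovering per step in a steady state. Balancing the flows into and out of $R$ gives $u\Phi\le\rho$. An infected individual recovers within $T$ steps with probability at least $r(1-p)^T$, so $T\Phi\ge r(1-p)^T\phi^*$. Every fixed point thus has $x=O(\rho)$.

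For any $x=O(\rho)$ we have $K_x=K^\circ+O(\rho)$, and

$$(K_x-K^\circ)\chi=\begin{cases}-qx&\text{at }\mathsf s,\\ \rho+O(\rho^2)&\text{at }\mathsf o,\\ O(\rho)&\text{elsewhere.}\end{cases} \tag{15}$$

By (11), $(\lambda-K_x^a)^{-1}$ is uniformly bounded on $|\lambda|\ge1-r/2$ for small $\rho$. The active set is entered with probability $x$ per step, so $\|\mu_x^a\|=O(\rho)$.

Stationarity gives $\mu_x(K_x-K^\circ)\chi=0$, and hence $\mu_x(\mathsf s)=\rho/(\rho+qx)+O(\rho)$. By (12),

$$\frac{F(x)}x=M\Big\langle\frac q{1+qx/\rho}\Big\rangle+O(\rho).$$

The main term has a negative derivative in $x/\rho$ and equals $1/p$ at $z$. Positive fixed points therefore exist, and each satisfies

$$x=\rho z+O(\rho^2),\qquad\mu_x=\mu^\circ+O(\rho),\qquad\mu^\circ=\sigma\delta_{\mathsf s}+(1-\sigma)\delta_{\mathsf o}.$$

*Step 2: the characteristic equation.* Put $\epsilon=\lambda-1$ and $\ell=|\epsilon|+\rho$. The linearization is uniformly bounded, so we need only bounded $\lambda$. Assume that either $|\lambda|\ge1$, or $|\epsilon|$ lies between fixed positive multiples of $\sqrt\rho$. In both cases $|\epsilon+\rho/\sigma|\ge\ell/3$ for small $\rho$.

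Use $Y=\nu\chi$ and $\nu^a$ as coordinates for $\nu$. Since $\nu$ has zero mass, $\nu(\mathsf s)$ and $-\nu(\mathsf o)$ both equal $Y+O(\|\nu^a\|)$. Restricting $\nu(\lambda-K_x)=\mu_xJ$ to the active set, and separately applying it to $\chi$ using (15), gives

$$\nu^a(\lambda-K_x^a)=(\mu_xJ)^a+O(\rho|Y|+\rho\|\nu^a\|),$$

$$(\epsilon+\rho/\sigma)Y=-q\sigma+O(\rho+\rho\|\nu^a\|+\rho^2|Y|).$$

The first equation determines $\nu^a=O(1+\rho|Y|)$ as an affine function of $Y$. Substitution changes the coefficient of $Y$ in the second by only $O(\rho^2)$. Thus $\lambda-K_x$ is invertible, and

$$Y=-\frac{q\sigma}{\epsilon+\rho/\sigma}+O(\rho/\ell),\qquad\nu^a=\sum_{n\ge0}\big(\mu^\circ J^\circ(K^\circ)^n\big)^a+O(\ell+\rho/\ell).$$

Write $w_\lambda=qM\hat k(\lambda)\chi+v_\lambda$. The remainder $v_\lambda$ vanishes at $\mathsf s$ and is $O(\rho)$ at $\mathsf o$. At $\rho=0$ it vanishes on all removed configurations. Therefore

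$$\nu w_\lambda=qM\hat k\,Y+\sigma b+O(\ell+\rho/\ell),\qquad b=\sum_{n\ge0}\mathbb E\,v_1(\xi_n)\Big|_{\rho=0}.$$

The sum $b$ can be read from Appendix B. After a weak first dose, $\chi=1$ and the contribution is $cA$. After a strong one, $\chi=0$ and only the first two rows of the table contribute. Hence

$$b=cA+q^2\left[\binom{T+1}2+T\tau\right]=(c+q^2)A+q^2M.$$

We also have $\mu_x(w_\lambda-w_1)=\sigma qM(\hat k-1)+O(\rho|\epsilon|)$ for each threshold. After averaging, $p\mu_xw_1=1$ by (12), and $pMzW=\alpha-1$ by (6). Substituting into (13), with $y=\rho(\alpha-1)$, yields

$$pG_x-1=\hat k-1-\frac{y\hat k}W\Big\langle\frac{\sigma q^2}{\epsilon+\rho/\sigma}\Big\rangle+\frac{y\langle\sigma b\rangle}{MW}+O(\rho\ell+\rho^2/\ell). \tag{16}$$

At $\lambda=1$ this reads

$$pF'(x)-1=-(\alpha-1)\langle\sigma^2q^2\rangle/W+O(\rho)<0.$$

Every positive zero of $pF(x)-x$ is thus a downward crossing, so there is only one. This proves (a).

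*Step 3: the roots.* Consider roots with $|\lambda|\ge1$ along a sequence $\rho\to0$.

If $|\epsilon|/\sqrt\rho\to\infty$, then $|\hat k-1|$, which is at least a constant times $|\epsilon|$, dominates the other terms of (16). Such roots are impossible.

If $|\epsilon|/\sqrt\rho\to0$, the first average in (16) has modulus at least a constant times $1/\ell$. Indeed, when $|\epsilon|/\rho\to\infty$ it is asymptotic to $W/\epsilon$. When $\epsilon/\rho\to\zeta$, the condition $|\lambda|\ge1$ forces $\operatorname{Re}\zeta\ge0$, so $\langle\sigma q^2/(\zeta+1/\sigma)\rangle$ has positive real part. The term containing this average then has size $\rho/\ell$, while all others are $O(\ell)=o(\rho/\ell)$. These roots are also impossible.

It remains to take $\epsilon=\sqrt\rho\,\zeta$ with $\zeta$ bounded and bounded away from zero. Divided by $\sqrt\rho$, (16) converges locally uniformly to $-m_1\zeta-(\alpha-1)/\zeta$. Hurwitz's theorem gives exactly two roots, near $\epsilon_0=\pm i\sqrt{y/m_1}$.

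Divide (16) by $\hat k=1-m_1\epsilon+m_2\epsilon^2+O(\epsilon^3)$. The roots satisfy

$$m_1\epsilon+\frac y\epsilon=(m_2-m_1^2)\epsilon^2+\frac{y\rho Q}{W\epsilon^2}+\frac{y\langle\sigma b\rangle}{MW}+O(\rho^{3/2}).$$

The left side vanishes at $\epsilon_0$, with derivative $2m_1$. Hence $\epsilon=\epsilon_0+\epsilon_1+O(\rho^{3/2})$, where $\epsilon_1$ is real and

$$2m_1\epsilon_1=y\left[m_1-\frac{m_2}{m_1}+\frac{\langle\sigma b\rangle}{MW}\right]-\frac{\rho m_1Q}W.$$

Since $|\lambda|^2-1=2\epsilon_1+y/m_1+O(\rho^{3/2})$, inserting $b$ gives (8) and proves (b). ∎

## Appendix D: Proof of Theorem 2(c)

Now $q=P_1$ and $\sigma=1/\alpha$. If $\phi_t$ converges, then $\mu_t$ converges to one of the two fixed points, by Appendix A. We exclude both. With $R_t$ the removed fraction, the update rules give

$$\phi_{t+1}\ge pq(1-R_t)\phi_t,\qquad uR_t\le R_{t+1}\le u(R_t+\phi_t). \tag{17}$$

In particular $R_t\le u$ and $\phi_t>0$ for all $t$.

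*The zero state.* The quantity $H_t=\mu_t\psi_1\ge\phi_t$ obeys

$$H_{t+1}-H_t=\phi_t(p\mu_tw_1-1).$$

If $\mu_t\to\delta_{\mathsf s}$, then $H_t\to0$. But $p\mu_tw_1\to\alpha>1$, so $H_t$ is positive and eventually increasing, a contradiction.

*The endemic state.* Suppose $\Delta_t=\mu_t-\mu_x\to0$. We show, working backward in time, that the trajectory must already be within $O(\rho)$ of $\mu_x$ at time $T$. Exactly,

$$\Delta_{t+1}=L_t\Delta_t,\qquad L_t\nu=\nu K_x+p(\nu1_I)\mu_tJ.$$

Moreover $L_t=L^\circ+O(\rho+\|\Delta_t\|)$, where $L^\circ\nu=\nu K^\circ+p(\nu1_I)\mu^\circ J^\circ$.

The operator $L^\circ$ fixes $\delta_{\mathsf s}-\delta_{\mathsf o}$. On the quotient by this vector, it is a rank-one perturbation of $(K^\circ)^a$ with characteristic equation $\hat k=1$. Thus $X=X_1\oplus X_2$, where $X_1$ is the two-dimensional generalized eigenspace for $1$, and the spectral radius on $X_2$ is below $1$.

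Choose an equivalent norm with $\|L^\circ\nu_1\|\ge\kappa_1\|\nu_1\|$ on $X_1$ and $\|L^\circ\nu_2\|\le\kappa_2\|\nu_2\|$ on $X_2$, where $\kappa_2<\kappa_1$. For $0<\eta\le1$, define the cone

$$\mathcal C=\{\nu_1+\nu_2:\|\nu_1\|\le\eta\|\nu_2\|\}.$$

Below, $C$ denotes constants independent of $\rho$, $t$ and $\eta$. We fix $\eta$ in (iii) and then take $\rho$ small.

(i) *For all large $t$, $\Delta_t\in\mathcal C$.* The linearization at $\mu_x$ is $L^\circ+O(\rho)$. Its two eigenvalues near $1$ are $\lambda_\pm$, which lie outside the unit circle. It is therefore hyperbolic, with stable subspace within $O(\rho)$ of $X_2$. For a smooth map of a Banach space, an orbit converging to a hyperbolic fixed point eventually lies on the local stable manifold, which is tangent to the stable subspace [15]. This gives (i).

(ii) *If $\|\Delta_t\|$ is small and $\Delta_{t+1}\in\mathcal C$, then $\Delta_t\in\mathcal C$.* Because $\kappa_2<\kappa_1$, every operator sufficiently close to $L^\circ$ preserves the complement of $\mathcal C$. The required closeness does not depend on $\rho$.

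(iii) *If $t\ge T$, $\|\Delta_t\|$ is small and $\Delta_t\in\mathcal C$, then $\|\Delta_t\|\le C_1\rho$ for a fixed $C_1$.* Smallness gives $R_t\le1-\sigma/2$. Applying (17) backward gives

$$\phi_{t-j}\le C\phi_t\qquad(0\le j\le\min(t,T+1)). \tag{18}$$

An active individual is infected or was exposed in the last $T$ steps. Hence $\|\mu_t^a\|\le C\phi_t$ and $\|\Delta_t^a\|\le C(\phi_t+\rho)$.

Since $\delta_{\mathsf s}-\delta_{\mathsf o}\in X_1$, every $\nu\in X$ has $\|\nu_2\|\le C\|\nu^a\|$. Let $h$ be $\psi_1$ at $\rho=0$. The functional $\nu\mapsto\nu h$ is invariant under $L^\circ$, because $p\sigma qM=1$, and so it vanishes on $X_2$. On $\mathcal C$ we therefore have $\|\nu\|\le C\|\nu^a\|$ and $|\nu h|\le C\eta\|\nu^a\|$. As $\mu_xh=O(\rho)$,

$$\phi_t\le\mu_th\le C\eta\phi_t+C\rho.$$

Fix $\eta$ with $C\eta<1/2$. Then $\phi_t=O(\rho)$, which proves (iii).

By (i) and (iii), at all late times $\Delta_t\in\mathcal C$ and $\|\Delta_t\|\le C_1\rho$. Suppose both statements hold at time $t+1$, with $t\ge T$. By (18), $\phi_{t-T},\dots,\phi_t$ are $O(\rho)$. Then $\|\mu_t^a\|=O(\rho)$, and (17) gives $R_t=R_{t+1}+O(\rho)$. Thus $\|\Delta_t\|=O(\rho)$. Now (ii) and (iii) give both statements at time $t$, with the same $C_1$.

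Backward induction yields $R_T=1-\sigma+O(\rho)$ and $\phi_0,\dots,\phi_T=O(\rho)$. But nobody is removed initially, so (17) gives $R_T\le\sum_{t<T}\phi_t=O(\rho)$. Since $\sigma<1$, this is a contradiction. ∎

## Appendix E: Proof of the Proposition

We use an energy of the kind familiar from threshold automata with memory [16]. When $r=\rho=1$ and $t>T$, an individual is infected exactly when $D\ge d^*$. Hence

$$\phi_t=\Psi(\phi_{t-1},\dots,\phi_{t-T}),$$

where $\Psi$ is symmetric, and is affine and nondecreasing in each argument. Write $\Psi=\sum_k\beta_ke_k$ in elementary symmetric polynomials, and set

$$V(y_0,\dots,y_T)=\sum_k\beta_ke_{k+1}(y_0,\dots,y_T)-\frac12\sum_{i=0}^Ty_i^2.$$

Then $V$ is symmetric and $\partial V/\partial y_0=\Psi(y_1,\dots,y_T)-y_0$. It follows that

$$V(\phi_t,\dots,\phi_{t-T})-V(\phi_{t-1},\dots,\phi_{t-T-1})=\tfrac12(\phi_t-\phi_{t-T-1})^2.$$

Since $V$ is bounded, $\phi_t-\phi_{t-T-1}\to0$.

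Symmetry and monotonicity also give $\phi_{t+1}-\phi_t=\gamma_t(\phi_t-\phi_{t-T})$ with $\gamma_t\ge0$. Therefore

$$\phi_{t+1}-\phi_t=\frac{\gamma_t}{1+\gamma_t}(\phi_{t+1}-\phi_{t-T})\to0.$$

The limit points of $\phi_t$ thus form an interval of roots of the polynomial $\Psi(y,\dots,y)-y$. This interval is a single point unless the polynomial vanishes identically. In that case $\Psi$ is the arithmetic mean, and the resulting linear recursion converges. ∎

## References

[1] W. O. Kermack and A. G. McKendrick, Proc. R. Soc. Lond. A **115**, 700 (1927).

[2] M. Granovetter, Am. J. Sociol. **83**, 1420 (1978).

[3] P. S. Dodds and D. J. Watts, Phys. Rev. Lett. **92**, 218701 (2004).

[4] P. S. Dodds and D. J. Watts, J. Theor. Biol. **232**, 587 (2005).

[5] P. S. Dodds, arXiv:1708.09697.

[6] H.-K. Janssen, M. Müller, and O. Stenull, Phys. Rev. E **70**, 026114 (2004).

[7] G. Bizhani, M. Paczuski, and P. Grassberger, Phys. Rev. E **86**, 011128 (2012).

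[8] H. W. Hethcote, H. W. Stech, and P. van den Driessche, SIAM J. Appl. Math. **40**, 1 (1981).

[9] W.-M. Liu, S. A. Levin, and Y. Iwasa, J. Math. Biol. **23**, 187 (1986).

[10] G. Katriel, arXiv:1812.08867.

[11] J. Heidecke and M. V. Barbarossa, arXiv:2011.08792.

[12] F. J. Muñoz, J. C. Nuño, and L. Meacci, arXiv:2611.08353.

[13] R. M. Anderson and R. M. May, *Infectious Diseases of Humans* (Oxford University Press, 1991).

[14] M. I. Reiman and B. Simon, Math. Oper. Res. **14**, 26 (1989).

[15] D. Ruelle, *Elements of Differentiable Dynamics and Bifurcation Theory* (Academic Press, 1989).

[16] M. Cosnard, D. Moumida, E. Goles, and T. de St. Pierre, Complex Systems **2**, 161 (1988).
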